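# How much can frictionless spheres dilate, and must they be denser than the J-point?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that frictionless spheres dilate by a few percent, shear jam, and have a finite yield stress at their jamming density $\phi_j$, provided that $\phi_j$ exceeds the J-point density $\phi_J$ [1]. We prove all three effects under athermal quasistatic shear for two models of harmonic spheres, with bounds that survive the thermodynamic limit. For deeply annealed amorphous packings of the Mari–Kurchan model, in any dimension $d\ge2$, we obtain the shear jamming line in closed form. These packings dilate by an arbitrarily large factor, initially at the largest rate that repulsive central forces allow. For two layered packings in ordinary three-dimensional space, we obtain the exact low-pressure dilatancy law and prove that the dilating states are stable at every wavelength. One of them has $\phi_j\simeq0.617<\phi_J$. Frictionless dilatancy therefore need not be small, and outside the amorphous ensemble it does not require $\phi_j>\phi_J$.

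---

A dense granular packing expands when it is sheared at constant pressure [2]. At fixed volume, shear can instead turn a stress-free assembly into a solid [3]. Dilatancy and shear jamming were long attributed to friction, because both disappear in large frictionless systems prepared at the J-point [4], where $\phi_J\simeq0.64$ for equal spheres [5].

Babu *et al.* [1] showed numerically that both effects return when the packing is annealed to $\phi_j>\phi_J$ (see also [6]). Their packings dilate by up to about 5%, and the yield stress jumps at $\phi_j$. Later simulations added finite-size analyses and scaling laws, and identified $\phi_J$ as the lowest density for shear jamming of amorphous packings [7,8].

Theory covers less ground. Nonlinear elasticity gives the dilatancy to leading order in strain [9]. Replica calculations predict dilatancy and shear jamming for thermal hard spheres in infinite dimensions [10,11], but they do not treat athermal dynamics. To our knowledge, neither effect has been proved for athermal quasistatic shear (AQS) at finite strain and arbitrarily large particle number $N$.

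Excluded volume alone cannot supply such a proof. Any packing in a box of side $L$ can be sheared indefinitely by opening a slit one diameter wide, at a relative cost in volume of order $1/L$. One must show that the system does not find a cheap route of this kind.

We do so for two models with the harmonic repulsion used in [1] (see Methods).

(i) The Mari–Kurchan (MK) model [12] is a mean-field glass former in finite $d$, in which every pair separation carries a quenched random shift. It is amorphous and isotropic. It can be equilibrated as a hard-sphere fluid at any number density $\rho$, and so at any packing fraction $\phi_g\propto\rho$ [12,13].

(ii) The layered model consists of equal spheres in ordinary three-dimensional space. We consider the hexagonal close packing (hcp), with $\phi_j=\pi/\sqrt{18}$, and a diluted hcp packing, with $\phi_j=5\pi/(6\sqrt{18})\simeq0.617$.

We begin with the amorphous model. The smallest principal stretch of a simple shear $\gamma$ is

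$$s(\gamma)=\sqrt{1+\gamma^2/4}-\gamma/2 .$$

Fix $d\ge2$, the largest diameter, and any strain range $0\le\gamma\le\Gamma$. Positive constants $c,C$ depend only on these and may change from line to line. Let $f_0\le1$ be the force tolerance of the minimization, and $\theta\le1$ the relative tolerance of the barostat. Our small parameter is

$$\delta=C\left[\frac{\ln(\rho/f_0)}{\rho}\right]^{2/(d+1)} . \tag{1}$$

It vanishes for deep annealing, $\rho\to\infty$, even for tolerances as small as $f_0=e^{-\sqrt\rho}$.

**Theorem 1.** *Let $\rho$ be large enough that $\delta\le c$. With probability tending to one as $N\to\infty$, every AQS trajectory of the MK model has the following properties.*

*(a) Isotropic jamming. Compression jams the glass at a density $\phi_g\le\phi_j\le\phi_g(1-\delta)^{-d}$.*

*(b) Shear jamming. At constant density $\phi\le\phi_g$, the shear stress $\sigma$ is exactly zero up to*

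$$\gamma_j=(\phi_g/\phi)^{1/d}-(\phi/\phi_g)^{1/d}. \tag{2}$$

*For $\gamma_j+C\delta\le\gamma\le\Gamma$, the largest stress reached by strain $\gamma$ is at least $c\rho^2(\gamma-\gamma_j)^{(d+3)/2}$.*

*(c) Yield stress. The peak stress is at least $c\rho^2$ throughout the interval $\phi_g\le\phi\le\phi_g(1-2\delta)^{-d}$, which contains $\phi_j$.*

*(d) Dilatancy. At constant pressure $0<P\le c\rho^2$, with $\delta_P=\delta+C(P/\rho^2)^{2/(d+3)}$,*

$$e^{-(1+\theta)d\gamma/2}\;\le\;\frac{\phi(\gamma)}{\phi_g}\;\le\;\left[\frac{s(\gamma)}{1-\delta_P}\right]^d . \tag{3}$$

The proof is in Secs. A and B of the Supplementary Information (SI). It shows that no non-affine rearrangement within reach of the dynamics can remove the overlaps created by shear. It therefore covers all avalanches and needs no replica ansatz.

Since $s(\gamma)=\exp[-\gamma/2+O(\gamma^3)]$, the two sides of Eq. (3) nearly coincide when $\delta_P$ and $\theta$ are small. In that limit, for $d=3$ and $\gamma=1/2$, the volume grows by a factor between 2.10 and 2.12. Since $\Gamma$ is arbitrary, sufficiently deep annealing gives any prescribed dilation factor.

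The lower bound in Eq. (3) uses only a work balance, of the kind that underlies stress–dilatancy relations [14]. It holds for all repulsive frictionless spheres started from a state of zero energy. The initial dilatancy rate $d/2$ is thus the largest possible, and deeply annealed MK glasses approach it.

We now turn to ordinary space, where shear bands are possible. We shear the layered packings within the plane of their layers, and let the three box lengths relax. One family of contacts opens. The others persist and form a mechanism, in which the angle $\alpha$ between the two remaining close-packed rows grows from $60^\circ$. If the flow direction initially makes an angle $\psi$ with the opening contacts, the mechanism traces the line $\phi_*(\gamma)$ given by

$$\gamma=\sin2\psi\,\frac{1-2\cos\alpha}{\sqrt3\,\sin\alpha},\qquad \frac{\phi_j}{\phi_*}=\sqrt{(1-\cos\alpha)(1+2\cos\alpha)} . \tag{4}$$

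Hard-sphere paths from hexagonal to cubic packings are known [15], as are jammed packings below $\phi_J$ [16]. What we establish is that the system follows the path (4) without buckling or localizing, however large it is. We take $\psi=60^\circ$ for hcp, and $\psi$ sufficiently close to $45^\circ$ for the diluted packing.

**Theorem 2.** *For both layered packings there are positive constants $\gamma_0,P_0,c,C$, independent of $N$, with the following properties. For hcp, $\gamma_0$ can be any number below $1/2$.*

*(a) Dilatancy. For $0<P\le P_0$ and $0\le\gamma\le\gamma_0$, the isotropically jammed packing continues into a branch of strict local minima of the enthalpy, which AQS therefore follows. On this branch $\phi=\phi_*(\gamma)+O(P)$ and, for $\gamma\ge CP$,*

$$\frac{\sigma}{P}=-\frac{\mathrm d\ln\phi_*}{\mathrm d\gamma}+O(P). \tag{5}$$

*(b) Shear jamming. At constant density $\phi_j-c\le\phi<\phi_j$, a zero-energy path leads from the unstrained, unjammed packing to the strain $\gamma_j$ at which $\phi_*(\gamma_j)=\phi$. A branch of strict local energy minima starts there, with $c(\gamma-\gamma_j)\le P\le C(\gamma-\gamma_j)$.*

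*(c) Yield stress. For $|\phi-\phi_j|\le c$, the stable constant-volume branch reaches a stress $\sigma\ge c$.*

As $P\to0$, hcp starts to dilate with macroscopic friction $\sigma/P=\sqrt3/4$. Its volume has grown by the factor $\sqrt{9/8}$, or 6.1%, at $\gamma=1/\sqrt{15}$. The diluted packing starts with $\sigma/P\simeq3/8$, and shows all three effects entirely below $\phi_J$.

Both theorems reproduce the topology of the generalized jamming phase diagram of [1] near $\phi_j$: a shear jamming line extends to lower densities, and the yield stress, defined as the peak stress, stays finite as $\phi\to\phi_j^+$. Equations (2) and (4) give the shear jamming lines explicitly.

Finally, we compare with the lattice picture of dilatancy, illustrated in [1] by the passage from a face-centered to a body-centered cubic packing. The usual (Bain) path between them is unstable in large systems at any small positive pressure. It has only four contact directions. A wave with wave vector normal to two of them and polarization normal to the other two stretches no contact at first order, so the compressive forces lower the energy at second order. The mechanism (4) avoids this fate because its contact network has no floppy waves, and because its strain has full rank and cannot be confined to a band. Stability of the dilating network is thus a separate requirement, and it can be met below $\phi_J$.

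The results have definite limits. Theorem 1 uses a mean-field geometry, a finite force tolerance, and a density threshold that we have not evaluated. Theorem 2 concerns periodic packings. In its part (b) the minima below $\gamma_j$ are degenerate, and we do not claim that every minimization algorithm selects the stated zero-energy path. For amorphous packings without shifts, and for the convergence of the steady state to $\phi_J$, the evidence remains numerical.

## METHODS

**Models**

The energy is $U=\sum_{i<j}\frac12(1-r_{ij}/D_{ij})_+^2$, where $D_{ij}=(D_i+D_j)/2$ and $(x)_+=\max(x,0)$. The periodic box is deformed by a matrix $F$. Simple shear is $S(\gamma)=I+\gamma\,\hat x\otimes\hat z$.

(i) MK model. The diameters are arbitrary numbers in $[1,D_{\max}]$, which covers both size distributions of [1]. The reference box is a cube of volume $V_g=N/\rho$. The reference separations are $\mathbf R_{ij}=\mathbf X_i-\mathbf X_j+\mathbf\Lambda_{ij}$, with quenched shifts $\mathbf\Lambda_{ij}=-\mathbf\Lambda_{ji}$. A state consists of $F$ and non-affine displacements $\mathbf u_i$. Its density is $\phi=\phi_g/\det F$, and

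$$r_{ij}=|F(\mathbf R_{ij}+\mathbf u_i-\mathbf u_j)|,$$

using the nearest periodic image.

(ii) Layered model. Spheres of unit diameter lie in alternating A and B layers, normal to $y$ and a distance $h$ apart. The A sites are $\mathbf p=m\mathbf a_1+n\mathbf a_2$, where $\mathbf a_1,\mathbf a_2$ are unit vectors at an angle $\alpha\in[60^\circ,90^\circ)$. Set $\mathbf a_0=0$ and

$$\beta=\frac1{2(1+\cos\alpha)},\qquad h^2=1-\beta,\qquad \mathbf c_k=\beta(\mathbf a_1+\mathbf a_2)-\mathbf a_k .$$

The B site labelled $\mathbf p$ lies over the circumcenter $\mathbf p+\mathbf c_0$ of the triangle with vertices $\mathbf p+\mathbf a_k$, $k=0,1,2$. A sphere there touches these three A spheres in each adjacent layer. Note that

$$(1-2\beta)\mathbf c_0+\beta\mathbf c_1+\beta\mathbf c_2=0. \tag{6}$$

In hcp all B sites are occupied. In the diluted packing, those with $\kappa=0$ are empty, where $\kappa=n-m \bmod 3$.

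The undeformed packings have $\alpha=60^\circ$. We call the A–B contacts, and the in-layer contacts along $\mathbf a_1$ and $\mathbf a_2$, *persistent*. They have unit length for every $\alpha$. We call the in-layer contacts along $\mathbf b=\mathbf a_2-\mathbf a_1$ *opening*. All other pairs are strictly separated.

The principal stretches of this mechanism are

$$\Lambda_1=2\sin\frac\alpha2,\qquad \Lambda_2=\frac2{\sqrt3}\cos\frac\alpha2,\qquad \Lambda_y=\sqrt{\frac32}\,h , \tag{7}$$

along $\mathbf b$, $\mathbf a_1+\mathbf a_2$ and $y$. We orient the shear so that it stretches $\mathbf b$. Then $\gamma=\frac12\sin2\psi\,(\Lambda_1/\Lambda_2-\Lambda_2/\Lambda_1)$ and $\phi_j/\phi_*=\Lambda_1\Lambda_2\Lambda_y$, which is Eq. (4).

The box is any rectangular supercell. In-layer lattice directions are dense, and each has an orthogonal lattice direction, so $\psi$ can be taken arbitrarily close to $45^\circ$.

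**Athermal quasistatic shear**

(i) In the MK model $F=\lambda S(\gamma)$. Affine steps, which increase $\gamma$ at fixed $\lambda$ and $\mathbf u_i$, alternate with continuous relaxations at fixed $\gamma$. The steps may be arbitrarily small.

At constant volume, the box is first rescaled to the target density, and relaxations lower $U$. At constant pressure they lower $H=U+PV$ by also adjusting $\lambda$. The steps are then small enough that the instantaneous pressure is at most $(1+\theta)P$ during them.

We require only that the energy or enthalpy $Q$ released in relaxations satisfy

$$Q\ge f_0\sum_i\int|F\,\mathrm d\mathbf u_i| . \tag{8}$$

By the Cauchy–Schwarz inequality, this holds for steepest descent stopped when the root-mean-square net force falls to $f_0$.

(ii) In the layered model $F=S(\gamma)\,\mathrm{diag}(\lambda_x,\lambda_y,\lambda_z)$. At each $\gamma$ we minimize locally and exactly over all positions and the three box lengths. At constant volume the product of these lengths is fixed. Strictness of a minimum is understood modulo translations.

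**Preparation of initial configurations**

MK glasses are prepared by planting [12,13]. The positions are drawn uniformly, and each shift is then drawn uniformly subject to no overlap. Given the shifts, the positions have the equilibrium hard-sphere distribution. The $\mathbf R_{ij}$, $i<j$, are independent and uniform outside balls of radius $D_{ij}$.

**Stress and pressure**

With contact forces $f_{ij}\ge0$ and unit contact vectors $\mathbf n_{ij}$, the instantaneous pressure and shear stress are

$$\hat P=\frac1{d\,V}\sum_{i<j}f_{ij}r_{ij},\qquad \sigma=-\frac1V\sum_{i<j}f_{ij}r_{ij}\,n^x_{ij}n^z_{ij}.$$

The work in an affine step is $\mathrm dW=V\sigma\,\mathrm d\gamma$. Since $|n^xn^z|\le\frac12$, we have $|\sigma|\le(d/2)\hat P$.

## Supplementary Information

### A. Overlaps that no rearrangement of the MK glass can remove

We use a union bound around the planted configuration, an idea familiar from random constraint satisfaction [17]. Let $s(F)$ be the smallest singular value of $F$, and set $\epsilon=1-s(F)$.

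**Lemma 1.** *Fix $K\ge2$. There are $c,C>0$, depending only on $d$, $D_{\max}$ and $K$, such that the following holds for any $\rho,R\ge2$ with probability tending to one. Every state with*

$$\|F\|,\|F^{-1}\|\le K,\qquad \sum_i|\mathbf u_i|\le NR,\qquad \epsilon\ge\delta_R\equiv C\left[\frac{\ln(\rho R)}\rho\right]^{2/(d+1)}$$

*satisfies*

$$U\ge cN\rho\,\epsilon^{(d+5)/2},\qquad \hat P\ge c\rho^2\epsilon^{(d+3)/2}. \tag{S1}$$

*Proof.* First fix one state, chosen independently of the $\mathbf R_{ij}$. Take a unit vector $\mathbf e$ with $|F^T\mathbf e|=1-\epsilon$. The scaled separation

$$\boldsymbol\xi_{ij}=F(\mathbf R_{ij}+\mathbf u_i-\mathbf u_j)/D_{ij}$$

is uniform outside an ellipsoid and its periodic images. For large $N$, at most one image meets the unit ball. Wherever its center lies, that image is contained in a slab of width $2(1-\epsilon)$ normal to $\mathbf e$. It therefore misses at least one of the two caps

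$$\mathcal C_\pm=\{\boldsymbol\xi:\ |\boldsymbol\xi|\le1-\epsilon/2,\ \ \pm\mathbf e\cdot\boldsymbol\xi>1-\epsilon\}.$$

Each cap contains a cone of height $\epsilon/2$ and base radius $\sqrt\epsilon/2$. Hence each pair falls in a cap, independently of the others, with probability at least $c\rho\,\epsilon^{(d+1)/2}/N$.

The number of such pairs has mean $\nu\ge cN\rho\,\epsilon^{(d+1)/2}$. By the Chernoff bound, it is less than $\nu/2$ with probability at most $e^{-\nu/8}$.

Now restrict the entries of $F$ and $\mathbf u_i$ to a grid of mesh $\eta=c_1\delta_R$, with $c_1$ a small constant. The number of matrices is independent of $N$. At most $2^n\binom{M+n}{n}$ points of $\mathbb Z^n$ have $\ell^1$ norm at most $M$. Taking $n=dN$, the number of rounded displacement fields is at most

$$[2e(R/\eta+2)]^{dN}\le e^{C'N\ln(\rho R)} .$$

Apply the Chernoff bound to the grid states with norms at most $2K$ and $\epsilon\ge\delta_R/2$. If the constant in $\delta_R$ is large, then $\nu/8\ge(C'+1)N\ln(\rho R)$ for each of them. With probability tending to one, every one of these states has at least $\nu/2$ pairs in its caps.

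Finally, round an arbitrary state to the grid. This changes $\epsilon$, and the separations of the counted pairs, by $O(\eta)$. For small $c_1$, at least $cN\rho\,\epsilon^{(d+1)/2}$ pairs of the original state therefore obey

$$\frac1{4K}\le\frac{r_{ij}}{D_{ij}}\le1-\frac\epsilon8 .$$

Each has energy at least $\epsilon^2/128$ and $f_{ij}r_{ij}\ge\epsilon/(32K)$. All other contributions are non-negative, and $V\le K^dN/\rho$. This proves Eq. (S1). ∎

### B. Shear jamming and dilatancy of the MK glass

Take $K=2e^\Gamma(1+\Gamma)$. By Eq. (8), as long as $\|F^{-1}\|\le K$ along the trajectory,

$$Q\le CN\rho\quad\Longrightarrow\quad\sum_i|\mathbf u_i|\le NR,\quad R=KC\rho/f_0 . \tag{S2}$$

With this $R$, the constant in Eq. (1) can be chosen so that $\delta\ge\delta_R$. To apply Lemma 1 it remains to bound $Q$.

*Constant volume, $\phi\le\phi_g$.* Here $\lambda=(\phi_g/\phi)^{1/d}\ge1$. While $\lambda s(\gamma)\ge1$, no separation is shorter than its reference value. There are no forces and the motion is affine. Because $1/s-s=\gamma$, this regime lasts until $\gamma_j=\lambda-1/\lambda$, which is Eq. (2).

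For $\gamma_j\le\gamma\le\Gamma$, the quantity $\epsilon=1-s(\gamma)/s(\gamma_j)$ is bounded above and below by constant multiples of $\gamma-\gamma_j$. Let $\sigma_{\max}$ be the largest stress so far. If $\sigma_{\max}>\rho^2$, part (b) holds. Otherwise $Q\le W\le CN\rho$, and Lemma 1 gives

$$cN\rho\,(\gamma-\gamma_j)^{(d+5)/2}\le U\le W\le V\sigma_{\max}(\gamma-\gamma_j).$$

Since $V\le CN/\rho$, this proves (b).

*Constant volume, $1-2\delta\le\lambda\le1$.* By the Chernoff bound, with probability tending to one the initial rescaling creates at most $CN\rho\delta$ overlaps. Their total energy is $U_0\le CN\rho\delta^3$.

Equation (S2) thus applies to the initial relaxation. For $\lambda\le1-\delta$, Lemma 1 shows that this relaxation leaves a positive pressure and an extensive energy. Since the energy is zero for $\lambda\ge1$, this proves (a).

Now shear to $\Gamma$, where $\epsilon\ge1-s(\Gamma)$. Either $\sigma_{\max}>\rho^2$, or Lemma 1 applies and gives $cN\rho\le U_0+V\sigma_{\max}\Gamma$. For small $\delta$, this proves (c).

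*Constant pressure.* Initially $H_0=PV_g$, and later $H+Q=H_0+W$. During affine steps,

$$\frac{\mathrm dW}{\mathrm d\gamma}\le(1+\theta)\frac d2PV\le(1+\theta)\frac d2(H_0+W).$$

Integrating,

$$U+PV+Q\le PV_g\,e^{(1+\theta)d\gamma/2}. \tag{S3}$$

This gives the lower bound in Eq. (3). It also gives $\lambda\le e^\Gamma$ and $U,Q\le CNP/\rho$.

The conditions of Lemma 1 on the norms and displacements therefore hold as long as $s(F)\ge1/2$. If $s(F)$ ever reached $1/2$, the lemma would give $U\ge cN\rho$. This contradicts Eq. (S3) when $P/\rho^2$ is small, so the conditions hold along the whole trajectory.

In the relaxed states $\hat P\le2P$, and Eq. (S1) forces $1-\lambda s(\gamma)\le\delta_P$. This is the upper bound in Eq. (3), and completes the proof of Theorem 1. ∎

### C. Floppy modes of the layered packings

Positive forces together with rigidity of the contact network imply strict jamming [18]. A version uniform in system size, based on a discrete Korn inequality, was used for defective crystals in [19]. Here we need such an inequality for a network that has a mechanism.

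A *floppy mode* is a displacement field that preserves the length of every persistent contact to first order.

**Lemma 2.** *Consider hcp with $60^\circ\le\alpha<90^\circ$, or the diluted packing with $\alpha=60^\circ$.*

*(a) Every floppy Bloch wave with real wave vector is a translation.*

*(b) Every floppy mode that is the sum of an affine and a cell-periodic field is a rigid motion plus a multiple of the mechanism (7).*

*Proof.* Let $\mathbf u(\mathbf p)$ and $v(\mathbf p)$ be the in-plane and normal displacements in an A layer. The in-layer contacts require

$$\mathbf a_1\cdot\mathbf u=\eta_1(n),\qquad \mathbf a_2\cdot\mathbf u=\eta_2(m)$$

for some functions $\eta_1,\eta_2$. A prime denotes a forward difference, $\eta'(n)=\eta(n+1)-\eta(n)$.

For two successive A layers, a bar denotes the mean, and a tilde half the difference (upper minus lower). Put $Y=-h\tilde v$ and $Z=h\bar v$. Let $(\mathbf w,v_B)$ be the displacement of a B sphere between them. Adding and subtracting its contact conditions above and below gives, for $k=0,1,2$,

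$$\mathbf c_k\cdot\mathbf w(\mathbf p)=Y(\mathbf p+\mathbf a_k)+\mathbf c_k\cdot\bar{\mathbf u}(\mathbf p+\mathbf a_k), \tag{S4}$$

$$h\,v_B(\mathbf p)=Z(\mathbf p+\mathbf a_k)-\mathbf c_k\cdot\tilde{\mathbf u}(\mathbf p+\mathbf a_k). \tag{S5}$$

Combining Eq. (S4) with Eq. (6) gives, at each occupied site,

$$(1-2\beta)Y(\mathbf p)+\beta Y(\mathbf p+\mathbf a_1)+\beta Y(\mathbf p+\mathbf a_2)=-\beta^2[\bar\eta_1'(n)+\bar\eta_2'(m)]. \tag{S6}$$

Since $\mathbf a_1=\mathbf c_0-\mathbf c_1$, a B–B contact between $\mathbf p$ and $\mathbf p-\mathbf a_1$ gives

$$2Y(\mathbf p)-Y(\mathbf p+\mathbf a_1)-Y(\mathbf p-\mathbf a_1)=\beta[\bar\eta_2'(m)-\bar\eta_2'(m-1)]. \tag{S7}$$

Equation (S5) gives, at each occupied site,

$$Z(\mathbf p+\mathbf a_1)-Z(\mathbf p)=\beta\tilde\eta_2'(m)-\tilde\eta_1(n). \tag{S8}$$

Equations (S7) and (S8) also hold with $1\leftrightarrow2$ and $m\leftrightarrow n$.

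Consider a Bloch wave that gains a phase $\tau$ from one A layer to the next. Steps 1–3 show that $\eta_1'=\eta_2'=0$.

*Step 1: $\tau=1$.* Here $Y=0$. Equation (S6) gives $\eta_1'(n)=-\eta_2'(m)$ whenever $m\not\equiv n$ mod 3. Both sides are therefore constant, and they vanish because the wave is bounded.

*Step 2: $\tau\ne1$.* Now $\tilde{\mathbf u}$ is a nonzero multiple of $\mathbf u$. By Eq. (S5), the increment of $hv_B$ from site $\mathbf p-\mathbf a_k$ to site $\mathbf p-\mathbf a_l$ is $(\mathbf a_l-\mathbf a_k)\cdot\tilde{\mathbf u}(\mathbf p)$.

Use this expression on every edge of the triangular lattice of B sites, occupied or not. Its circulation vanishes around the triangles $\{\mathbf p-\mathbf a_k\}$. Around the triangles $\{\mathbf p+\mathbf a_k\}$ it equals $\tilde\eta_1'(n)-\tilde\eta_2'(m)$.

The circulation must vanish on every loop of occupied sites. For hcp this makes $\eta_1'$ and $\eta_2'$ constant, hence zero. For the diluted packing, the hexagon around a vacancy gives

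$$2\eta_1'(n)+\eta_1'(n-1)=2\eta_2'(m)+\eta_2'(m-1),\qquad m\equiv n\ \text{mod }3.$$

Twice the identity plus a shift is invertible on bounded sequences. So $\eta_1'=\eta_2'$, and this sequence has period 3. If it is nonzero, the Bloch form forces, up to normalization,

$$\eta_1=\omega^n,\qquad\eta_2=\omega^m,\qquad v=v_\kappa\,\omega^{-m-n},\qquad\omega=e^{\pm2\pi i/3}.$$

*Step 3: this remaining wave is impossible.* Here $\beta=1/3$. Write $Z=\frac12(\tau-1)Z_\kappa\omega^{-m-n}$. Equation (S8) and its counterpart, at $(m,n)=(0,1)$ and $(1,0)$, give $Z_1=Z_2$ and

$$\omega Z_0-\omega^2Z_1=-\frac{1+2\omega}3,\qquad(\omega-\omega^2)Z_1=\frac{\omega^2-\omega}3-1 .$$

Thus $Z_1=2\omega/3$ and $\omega Z_0=(1-2\omega)/3$. Since $Z=\frac12h(\tau+1)v$ is nonzero, $\tau\ne-1$. Also $v_1=v_2$ and $|v_0/v_1|=\sqrt7/2$.

Next write $Y=\frac12(\tau+1)Y_\kappa\omega^{-m-n}$, where $Y_1=Y_2$. Equations (S6) and (S7) at $(0,1)$ give

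$$\omega Y_0-Y_1=\frac{1-\omega^2}3,\qquad(2\omega^2-1)Y_1-\omega Y_0=-1 .$$

Thus $Y_1=-\omega/6$ and $\omega Y_0=(4+\omega)/6$. This gives $|v_0/v_1|=\sqrt{13}$, a contradiction.

*Step 4: the normal displacements.* We now know that $\mathbf u$ is uniform in each layer, so Eqs. (S6) and (S7) are homogeneous.

The sites with $\kappa\ne0$ form zigzag chains $\mathbf p_j$, whose steps alternate between $-\mathbf a_1$ and $-\mathbf a_2$. The triangle under the B site $\mathbf p_j$ has vertices $\mathbf p_j$, $\mathbf p_{j-1}$ and $2\mathbf p_j-\mathbf p_{j+1}$. Eliminating the last vertex between Eqs. (S6) and (S7) gives

$$Y(\mathbf p_j)=\beta\,[Y(\mathbf p_{j+1})-Y(\mathbf p_{j-1})].$$

The characteristic roots are real and differ from $\pm1$, so the only bounded solution is zero. Equation (S7) then gives $Y=0$ on the sites with $\kappa=0$ as well.

By Eq. (S8), $Z(\mathbf p)+\mathbf p\cdot\tilde{\mathbf u}$ is constant on each occupied triangle. These triangles connect all the sites, so it is constant everywhere. Boundedness gives $\tilde{\mathbf u}=0$ and constant $Z$. The A layers therefore translate together, and the B spheres follow by Eqs. (S4) and (S5). This proves (a).

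*Step 5: affine modes.* Subtract a rotation so that $v$ has no mean in-plane gradient. Then $Y$ and $\tilde{\mathbf u}$ are constant, and $Z$ is bounded in each layer. Equation (S6) makes $\bar\eta_1'$ and $\bar\eta_2'$ constant, as in Step 1. As in Step 4, $\tilde{\mathbf u}=0$ and $Z$ is uniform in each layer.

Up to translations, these two constants determine the mode. The in-plane rotation and the mechanism are two independent solutions, which proves (b). ∎

### D. Rigidity uniform in system size

A variation at fixed $\gamma$ changes a contact vector by $A\mathbf r_{ij}+\mathbf u_i-\mathbf u_j$. Here $A$ is the deformation due to the change of box lengths, and $\mathbf u$ now denotes any three-dimensional field with the period of the box.

**Lemma 3.** *Let $\alpha$ lie in a compact subinterval of $[60^\circ,90^\circ)$ for hcp, or sufficiently near $60^\circ$ for the diluted packing. There is $c>0$, independent of $N$, such that*

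$$\sum_{\rm persistent}\big[\mathbf n_{ij}\cdot(A\mathbf r_{ij}+\mathbf u_i-\mathbf u_j)\big]^2\ge c\Big(N|A|^2+\sum|\mathbf u_i-\mathbf u_j|^2\Big), \tag{S9}$$

*where the last sum runs over persistent and opening contacts.*

*Proof.* Both sides split into sums over Bloch wave vectors $\mathbf q$, and $A$ enters only at $\mathbf q=0$.

At $\mathbf q=0$, Lemma 2(b) shows that a zero of the left side is a rigid motion plus a multiple of the mechanism. The multiple vanishes, because $\gamma$ is fixed while $\mathrm d\gamma/\mathrm d\alpha\propto(2-\cos\alpha)/\sin^2\alpha>0$. A rigid motion changes no box length, so $A=0$ and $\mathbf u$ is a translation. Compactness in $\alpha$ gives a uniform constant.

For $\mathbf q\ne0$, write $\mathbf u=e^{i\mathbf q\cdot\mathbf X}(\mathbf t+\mathbf w)$. Here $\mathbf t$ is constant, and $\mathbf w$ is cell-periodic and vanishes on one sphere of the cell. Normalize $|\mathbf q|^2|\mathbf t|^2+|\mathbf w|^2=1$, which bounds the last sum in Eq. (S9) per cell.

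If the lemma failed, the left side per cell would tend to zero along some sequence of such waves and angles, with $\alpha\to60^\circ$ in the diluted case. Pass to a convergent subsequence. A nonzero limit of $\mathbf q$ contradicts Lemma 2(a).

If $\mathbf q\to0$, let $\mathbf q/|\mathbf q|\to\mathbf m$ and $i|\mathbf q|\mathbf t\to\mathbf a$. Then $(\mathbf m\cdot\mathbf X)\mathbf a+\mathbf w$ is a floppy mode with $|\mathbf a|^2+|\mathbf w|^2=1$. Its strain, the symmetric part of $\mathbf a\otimes\mathbf m$, has rank at most two. This is the kinematic condition for a band [20].

All three stretches in Eq. (7) have nonzero derivatives, so the strain of the mechanism has rank three. By Lemma 2(b), the real and imaginary parts of the mode are rigid motions. Hence $\mathbf a=0$ and $\mathbf w=0$, a contradiction. ∎

### E. Contact forces along the branch

Let $\mathbf z$ collect the three box lengths and the internal coordinates of one unit cell, modulo translations. Let $\mathbf z_*(\gamma)$ be the mechanism. Define $\tilde H$ as the enthalpy per cell with the persistent contacts replaced by two-sided springs $\frac12(1-r)^2$.

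In a ball of radius $r_0$ about $\mathbf z_*$, Lemma 3 bounds the Hessian of $\tilde H$ below by $c-Cr_0-CP$. The opening contacts respect this bound, because their longitudinal stiffness is non-negative and their overlaps are $O(r_0)$. So $\tilde H$ is uniformly convex there for small $r_0$ and $P$.

Its gradient at $\mathbf z_*$ is $O(P)$. It therefore has a unique minimizer $\mathbf z(\gamma,P)$ in the ball, continuous in both arguments, with

$$|\mathbf z(\gamma,P)-\mathbf z_*(\gamma)|\le CP. \tag{S10}$$

By uniqueness the minimizer is symmetric under $y\to-y$. At $\gamma=0$ it coincides with the stationary state of threefold symmetry, whose stress is isotropic.

We now show that every persistent contact carries a compressive force of at least $cP$. It then follows that $\tilde H$ equals the true enthalpy per cell near the minimizer.

#### 1. The hcp packing

By Eq. (S10), the balance equations may be evaluated in the geometry $\mathbf z_*$, with relative errors $O(P)$. Normalize the six A–B forces on a B sphere to sum to one. The stress condition along $y$ makes this unit of force proportional to $P$. By Eq. (6), the three forces on each side are $(1-2\beta,\beta,\beta)/2$, which are positive.

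Let $f_1,f_2,g$ be the forces along $\mathbf a_1,\mathbf a_2,\mathbf b$, summed over the two layers. The virial per cell has $\Pi_{yy}=h^2$ and in-plane part

$$\Pi=E_1\,\mathbf a_1\otimes\mathbf a_1+E_2\,\mathbf a_2\otimes\mathbf a_2+E_3\,\mathbf b\otimes\mathbf b,$$

with $E_{1,2}=f_{1,2}+\beta(1-2\beta)$ and $E_3=g+\beta^2$. In the $(x,z)$ plane, $\mathbf a_1=(-1,0)$, $\mathbf a_2=(-\cos\alpha,\sin\alpha)$, and $\gamma\sin\alpha=\frac12-\cos\alpha$.

Stationarity with respect to the box lengths requires

$$\Pi_{xx}-\gamma\Pi_{xz}=\Pi_{zz}+\gamma\Pi_{xz}=\Pi_{yy}.$$

With $M=E_2+E_3$, these conditions read

$$(2-\cos\alpha)M=2h^2-(1-2\cos\alpha)E_3,\qquad E_1=(1-\cos\alpha)M .$$

If $g=0$, the bounds $\frac13\le\beta<\frac12$ give $M\ge\frac38$. Hence $f_1\ge\frac3{16}-\frac19>0$ and $f_2=M-\beta(1-\beta)\ge\frac18$.

If $g>0$, Eq. (S10) forces $\alpha=60^\circ+O(P)$. Then $f_1=\frac13$ and $f_2+g=\frac23$, up to $O(P)$. For $\gamma\ge0$ and any box lengths, the deformed $\mathbf b$ is at least as long as the deformed $\mathbf a_2$. So $g\le f_2$, and $f_2\ge\frac13-O(P)$.

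#### 2. The diluted packing

It suffices to bound the forces along an arbitrary sequence with $P\to0$, $\gamma\to0$ and $\psi\to45^\circ$. Pass to a subsequence on which $(\mathbf z-\mathbf z_*)/P$ converges. We may also assume that the gap of the opening contacts in $\mathbf z_*$, divided by $P$, converges in $[0,\infty]$. The limit is the unique minimizer of the strictly convex linearized problem with that gap.

Use in-plane axes along $\mathbf b$ and $\mathbf a_1+\mathbf a_2$. At $\psi=45^\circ$, fixing $\gamma$ means that the two normal strains along these axes are equal. The problem is symmetric under reflection of the first axis, and so is its minimizer.

The cell contains spheres $A_0,A_1,A_2,B_1,B_2$, labelled by $\kappa$. Up to a translation, their periodic displacements, with signs reversed, are

$$A_0:\ (0,\,2\chi/\sqrt3),\qquad A_{1,2}:\ (\pm\xi,\,0),\qquad B_{1,2}:\ (\pm\zeta,\,\zeta').$$

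Let $e$ be the in-plane compressive strain, and let $e'$ be $e$ minus the gap.

The persistent in-layer forces, each occurring twice per cell, are

$$f_1=e+\tfrac\xi2-\chi,\qquad f_2=e-\xi,\qquad f_3=e+\tfrac\xi2+\chi,\qquad f_4=e-\zeta .$$

They act along $\mathbf a_2$ on $A_0A_1$, $A_1A_2$, $A_2A_0$ and $B_1B_2$ respectively, and on the mirror images of these contacts.

The opening forces are $g_1=(e'-\xi)_+$ on the two contacts of $A_0$, $g_2=(e'+2\xi)_+$ on $A_2A_1$, and $g_3=(e'+2\zeta)_+$ on $B_2B_1$.

Let $t_k$ be the force between a $B_1$ sphere at site $\mathbf p$ and the A sphere at $\mathbf p+\mathbf a_k$. Each occurs four times per cell, and

$$t_1-t_2=\zeta+\tfrac\xi2+\tfrac\chi3 .$$

The values of $t_0$ and $t_1+t_2$ can be set freely through $\zeta'$ and the strain along $y$, which appear nowhere else.

Choose $PV_{\rm cell}/8$ as the unit of force. Stationarity in $\zeta'$ and in the strain along $y$ gives $t_0=1$ and $t_1+t_2=2$. Stationarity in $\zeta,\chi,\xi,e$ gives, respectively,

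$$\begin{aligned}
t_1-t_2&=f_4-g_3,\\
f_1-f_3&=\tfrac23t_1,\\
f_1+f_3-2f_2+2(g_2-g_1)&=2t_2,\\
2(f_1+f_2+f_3+f_4)+2g_1+g_2+g_3&=12 .
\end{aligned}$$

Table S1 lists four exact solutions, which can be checked by substitution.

| Divisor | $e$ | $e'$ | $\xi$ | $\zeta$ | $\chi$ | $f_1,f_2,f_3,f_4$ | $g_1,g_2,g_3$ | $t_1,t_2$ |
|---|---|---|---|---|---|---|---|---|
| 9 | 9 | 9 | 2 | 0 | −3 | 13, 7, 7, 9 | 7, 13, 9 | 9, 9 |
| 450 | 632 | 86 | 86 | 140 | −171 | 846, 546, 504, 492 | 0, 258, 366 | 513, 387 |
| 195 | 314 | −172 | 86 | 118 | −87 | 444, 228, 270, 196 | 0, 0, 64 | 261, 129 |
| 69 | 118 | −116 | 26 | 58 | −33 | 164, 92, 98, 60 | 0, 0, 0 | 99, 39 |

**Table S1.** The isotropic state, and the three states at which a class of contacts opens. Each entry is to be divided by the divisor in its row.

No argument of $(\cdot)_+$ changes sign between consecutive rows, so linear interpolation between them gives solutions. The last row remains a solution when $e'$ is lowered further.

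These solutions cover every gap $e-e'\in[0,\infty]$, so by uniqueness they include our limit. All their persistent forces are at least $39/69$. This proves the required bound for small $\gamma_0$, $P_0$ and $|\psi-45^\circ|$.

### F. Stability, shear jamming and yield stress of the layered packings

*Constant pressure.* Repeat the cell $\mathbf z(\gamma,P)$ throughout the box. By periodicity, every sphere is in force balance.

A closed contact contributes $(\mathbf n\cdot\delta\mathbf r)^2-(f/r)|\delta\mathbf r_\perp|^2$ to the second variation of $H$. All persistent contacts are closed, all forces are $O(P)$, and the geometry differs from $\mathbf z_*$ by $O(P)$. For an arbitrary variation of all $N$ spheres and the box lengths, Lemma 3 therefore gives

$$\delta^2H\ge(c-CP)\Big(N|A|^2+\sum|\mathbf u_i-\mathbf u_j|^2\Big).$$

This holds whichever opening contacts are closed. The state is thus a strict local minimum for $P\le P_0$, with $P_0$ independent of $N$. Equation (S10) gives $\phi=\phi_*+O(P)$.

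For $\gamma\ge CP$ the opening contacts carry no force. By stationarity, $V\sigma$ equals the derivative of $H$ when $\gamma$ and $\mathbf z$ vary together in the direction of the mechanism. In that direction the persistent lengths change at a rate $O(P)$, so they contribute $O(NP^2)$. The remaining term, $P\,\mathrm dV/\mathrm d\gamma$, gives Eq. (5). This proves Theorem 2(a).

*Constant volume.* Compare the cell minimizers $\mathbf z,\mathbf z'$ at pressures $P,P'$. Uniform convexity, the Lipschitz continuity of $\nabla\tilde H$, and $\nabla V\ne0$ give

$$c|P-P'|\le|\mathbf z-\mathbf z'|\le C|P-P'|,\qquad(P-P')(V'_{\rm cell}-V_{\rm cell})\ge c|\mathbf z-\mathbf z'|^2 .$$

So $\phi$ increases strictly with $P$, starting from $\phi_*(\gamma)$. Whenever $\phi-\phi_*(\gamma)$ is positive and below a fixed constant, there is a unique corresponding pressure, and

$$c\,[\phi-\phi_*(\gamma)]\le P\le C\,[\phi-\phi_*(\gamma)] . \tag{S11}$$

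A strict minimum of $H$ is also a strict minimum of $U$ at its own volume.

By Eq. (4), $\phi_*$ has negative slope at $\gamma=0$. Fix a small $\gamma_1>0$ such that the slope stays negative on $[0,\gamma_1]$ and Eq. (S11) applies there for $\phi$ near $\phi_j$.

For $\phi<\phi_j$ and $\gamma\le\gamma_j$, expand $\mathbf z_*(\gamma)$ uniformly to density $\phi$. This gives a path without overlaps, which meets the jammed branch at $\gamma_j$. Together with Eq. (S11), it proves (b).

Finally, $cNP^2\le U\le CNP^2$ on the jammed branch. For $\phi$ sufficiently near $\phi_j$,

$$V\int_0^{\gamma_1}\sigma\,\mathrm d\gamma=U(\gamma_1)-U(0)\ge N\left[c\gamma_1^2-C(\phi-\phi_j)^2\right].$$

The peak stress is therefore bounded below independently of $N$ and of $\phi-\phi_j$. This proves (c), and completes the proof of Theorem 2. ∎
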